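\documentclass[11pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DI}{\text{DI}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\td}{\widetilde{d}}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1\ }}

\begin{document}

\title{Degree Moments of Kernel Graphs Are as Easy as Frequency Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
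We determine the space needed to estimate the degree moments $M_p$, $p\ge 1$, of similarity graphs in node-arrival streams for completely positive similarities. These include the Gaussian, Laplacian and Jaccard kernels. In any dimension, two passes and $\tO(n^{1-2/(p+1)})$ words suffice for constant accuracy. This matches the lower bound for the classical frequency moment $F_{p+1}$ and improves the previous exponent $1-1/(p+1)$. More generally, for every convex degree statistic of polynomial growth, no completely positive similarity is harder than equality, up to logarithmic factors and the size of an item. We also show that the second pass is necessary, and that the analogous statement fails for concave moments and for the diversity index.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A frequency moment counts exact repetitions in a data stream. Documents, images and their embeddings seldom repeat exactly, so Liu and Zhang~\cite{LZ26} proposed to count near repetitions too, each weighted by a similarity score. The stream then describes a weighted graph, and frequencies become degrees.

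They showed that this change has a polynomial price. With a constant number of passes, the $p$-th degree moment has space complexity $\widetilde\Theta(n^{1-1/(p+1)})$. Its classical counterpart $F_{p+1}$ has complexity $\widetilde\Theta(n^{1-2/(p+1)})$ for $p\ge1$. Their hard instances, however, use specially designed Boolean similarities, whereas applications often use kernels. Later work exploits the structure of the Gaussian and cosine kernels~\cite{Zha26g,Zha26c}, but its bounds for higher moments rely on low dimension. This leaves the following question.
\begin{quote}
\emph{For the standard kernels, and in arbitrary dimension, does a similarity-aware statistic cost more space than its classical counterpart?}
\end{quote}
We show that for convex statistics it does not.

Let $U$ be a finite universe and $\sigma=(\sigma_1,\dots,\sigma_n)\in U^n$ a stream. A similarity is a symmetric function $f:U\times U\to[0,1]$ that equals $1$ on the diagonal. Node $i$ has degree $d_i=\sum_{j\in[n]}f(\sigma_i,\sigma_j)$. We consider the following problems.
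\begin{enumerate}
\item Estimate the \emph{degree moment} $M_p=\sum_i d_i^p$ for $p>0$, or the \emph{diversity index} $\DI=\sum_i d_i^{-1}$. Under equality these are $F_{p+1}$ and $F_0$.
\item Estimate $G=\sum_i g(d_i)$ for an \emph{admissible} function $g:[0,\infty)\to[0,\infty)$. This means that $g$ is convex, $g(0)=0<g(1)$, and $g(2x)\le C_g\,g(x)$ for a constant $C_g$ and all $x$.
\item \emph{$L_{M_p}$-sampling}: return node $i$ with probability close to $d_i^p/M_p$.
\end{enumerate}

\begin{definition}
A similarity $f$ is \emph{completely positive} if there are a finite set $A$ of \emph{features} and a map $\phi:U\to\R^A_{\ge0}$ such that $f(x,y)=\ip{\phi(x)}{\phi(y)}$ for all $x,y\in U$.
\end{definition}

The class contains equality, the Gaussian and Laplacian kernels, Jaccard and angular similarity, and the cosine similarity of vectors with nonnegative coordinates. It also contains every collision probability of a locality-sensitive hash family, and every continuous radial kernel that is positive definite in all Euclidean dimensions. See Section~\ref{sec:features}.

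\head{The Computational Model.}
We use the node-arrival model of~\cite{LZ26}: the items are read in the same arbitrary order in each pass, and edges never appear in the input. The algorithm knows $n$ and $f$, and it can evaluate $\phi(x)_a$ for any feature $a$ and any item $x$ in memory. The lower bounds of~\cite{LZ26} also hold for algorithms that know $f$ completely, so our gain comes from the structure of $f$.

As in~\cite{LZ26}, upper bounds count words of a unit-cost RAM, where an item or a number takes $O(1)$ words, and lower bounds count bits. By Carath\'eodory's theorem we may take $|A|\le|U|^2$, so the name of a feature also takes $O(1)$ words. The dimension of the data thus enters our space bounds only through the word size. We do not optimize time. It is polynomial in $n$ and in the cost of listing the nonzero features of an item, and for the Gaussian kernel that cost is exponential in the dimension.

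\head{Notation and Conventions.}
Write $x_i=\phi(\sigma_i)$, with coordinates $x_{ia}$, and $\Phi=\sum_i x_i$. Then
\[
\|x_i\|_2=1,\qquad d_i=\ip{x_i}{\Phi},\qquad M_1=\|\Phi\|_2^2\in[n,n^2].
\]
We treat $p$ and $C_g$ as constants and assume that $n$ is large. The notation $\tO$ hides factors polylogarithmic in $n$. A $(1+\eps,\delta)$-approximation has relative error at most $\eps$ with probability at least $1-\delta$. A $(1+\eps,\delta)$-sampler fails with probability at most $\delta$, and otherwise returns each node with $1\pm\eps$ times its target probability. In lower bounds, a \emph{constant-factor approximation} may have any constant ratio and may err with probability $0.49$.

For admissible $g$, the ratio $g(x)/x$ is positive and nondecreasing on $(0,\infty)$. For $\mu\in[1,n]$, let $t_\mu$ be the solution of $t\,g(t)=n\,g(\mu)$, and define
\[
S_g(n)=\max_{1\le\mu\le n}\frac{n\mu}{t_\mu^2}.
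\]
We have $\mu\le t_\mu\le\sqrt{n\mu}$, so $1\le S_g(n)\le n$. For $g(x)=x^p$ with $p\ge1$, the maximum is at $\mu=1$ and $S_g(n)=n^{1-2/(p+1)}$. For $g(x)=x\log(2+x)$ we get $S_g(n)=O(\log n)$.

\head{Our Results.}
Section~\ref{sec:algo} gives the following algorithms for every completely positive similarity.
\begin{itemize}
\item \textbf{Main result.} For every admissible $g$, two passes and $\tO(\eps^{-2}S_g(n))$ words suffice to approximate $G$ (Theorem~\ref{thm:main}). In particular, $M_p$ for $p\ge1$ takes $\tO(\eps^{-2}n^{1-2/(p+1)})$ words.
\item A third pass reduces the space for $M_p$, $p\ge 1$, to $\tO(\eps^{-4/(p+1)}n^{1-2/(p+1)})$ words (Theorem~\ref{thm:three}). This matches the lower bound for $F_{p+1}$ of~\cite{WZ12} in both $n$ and $\eps$.
\item For $0<p<1$, two passes and $\tO(\eps^{-2}n^{\rho})$ words suffice, where $\rho=\frac{p(1-p)}{1+p}$ (Theorem~\ref{thm:concave}).
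\item For $p\ge1$, there is a three-pass $L_{M_p}$-sampler with exponent $1-2/(p+1)$ (Theorem~\ref{thm:sampler}).
\end{itemize}
Section~\ref{sec:lb} gives the following lower bounds for constant-factor approximation.
\begin{itemize}
\item With $O(1)$ passes, $G$ needs $\Omega(S_g(n))$ bits under equality, and under the Gaussian, Laplacian and Jaccard kernels (Theorem~\ref{thm:lb-convex}). The main result is therefore tight in $n$ for every admissible $g$.
\item For every $p>1$, one pass needs polynomially more space than two (Theorem~\ref{thm:lb-one}).
\item Convexity matters. For $0<p<1$ the moment $M_p$ needs $\Omega(n^{\rho/(2+\rho)})$ bits, and $\DI$ needs $\Omega(\sqrt n)$ bits (Theorems~\ref{thm:lb-concave} and~\ref{thm:lb-DI}). Under equality, both take polylogarithmic space.
\end{itemize}
Table~\ref{tab:summary} compares the bounds. For example, the space for $M_2$ falls from $n^{2/3}$ to $n^{1/3}$. The exponents are tight except for $0<p<1$, where they differ by a factor $2+\rho<2.2$.

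\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lccc@{}}
\toprule
Problem & Arbitrary similarity~\cite{LZ26} & \multicolumn{2}{c}{Completely positive similarity}\\
 & (tight) & Upper bound & Lower bound\\
\midrule
$M_p$, $p\ge1$ & $n^{1-1/(p+1)}$ & $n^{1-2/(p+1)}$, 2 passes & $n^{1-2/(p+1)}$\\
Admissible $g$ & & $S_g(n)$, 2 passes & $S_g(n)$\\
$L_{M_p}$-sampling, $p>1$ & $n^{1-1/(p+1)}$ & $n^{1-2/(p+1)}$, 3 passes & $n^{1-2/(p+1)}$\\
$M_p$, $0<p<1$ & $n^{1-1/(p+1)}$ & $n^{\rho}$, 2 passes & $n^{\rho/(2+\rho)}$\\
$\DI$ & $\sqrt n$ & $\sqrt n$, 3 passes~\cite{LZ26} & $\sqrt n$\\
\bottomrule
\end{tabular}
\caption{Space for constant $\eps$ and $O(1)$ passes, ignoring logarithmic factors. Here $\rho=p(1-p)/(1+p)$.}
\label{tab:summary}
\end{table}

\subsection{Related Work}

\noindent{\bf Similarity-Aware Statistics.\ }
We take the problems from Liu and Zhang~\cite{LZ26}, as well as the idea of handling high-degree nodes through estimated degrees. Three papers by Zhang continue their work.
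The first shows that two passes do not suffice for $\DI$ in sublinear space under general similarities, and studies perfect sampling~\cite{Zha26p}.
The second treats the Gaussian kernel in fixed dimension and in one pass~\cite{Zha26g}. It estimates $M_1$ with $O(\eps^{-2})$ words, and $M_p$ for integer $p>1$ with $\tO(\eps^{-2}n^{1-1/(p+1)})$ words.
The third treats cosine similarity in $\R^d$, where for $p>2$ one pass and about $d^{p/2}$ words suffice if all inner products are nonnegative~\cite{Zha26c}.
For $p\ne1$, we know of no earlier dimension-independent bound for these kernels below the general one of~\cite{LZ26}.

\head{Frequency Moments.}
The exponent $1-2/q$ for $F_q$, $q>2$, was established in~\cite{BJKS04,IW05}. Woodruff and Zhang~\cite{WZ12} proved that $O(1)$ passes need $\Omega(\eps^{-4/q}n^{1-2/q})$ bits. General functions of frequencies are studied in~\cite{BCWY16}. Estimating $F_q$ from $L_2$ samples goes back to~\cite{CK04,MW10}. We find heavy features by precision sampling~\cite{AKO11,JST11}, and our estimator is a form of threshold sampling~\cite{DLT07}.

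\head{Other Related Work.}
Drawing an entry of a nonnegative matrix product by first drawing the inner index is the wedge sampling of Cohen and Lewis~\cite{CL99}. Hashing has been used to answer kernel density queries~\cite{CS17,CS20}. Bakshi et al.~\cite{BIKSZ23} use density queries to sample edges of a kernel graph, with the whole dataset in memory. Our main new tool is a small-space edge sample taken from both ends of the stream, with a variance bound that holds for arbitrary nonnegative features.

\section{Algorithms}
\label{sec:algo}

Throughout this section $f$ is completely positive. Whenever a claimed space bound exceeds $n$, we store the stream instead. In particular, we may assume $\eps\ge n^{-1/2}$. We use one standard sketch.

\begin{lemma}[\cite{AMS99,CCF02}]
\label{lem:sketch}
For integers $w,r\ge1$ there is a random linear sketch of vectors in $\R^A$, occupying $O(wr)$ words including its seed, with the following property. For any fixed $x$ and $z$, their sketches yield an estimate of $\ip{x}{z}$ with additive error at most $\|x\|_2\|z\|_2/\sqrt w$, with probability at least $1-2^{-r}$.
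\end{lemma}

\subsection{Sampling Edges from Both Ends of the Stream}
\label{sec:edges}

\noindent{\bf The Ideas and Algorithm Descriptions.\ }
The analogue of an $L_2$ sample is a node drawn with probability $d_i/M_1$. For general similarities this costs $\Omega(\sqrt n)$ space~\cite{LZ26}. Nonnegative features make it cheap: draw a feature $a$ with probability $\Phi_a^2/M_1$, and then a node with probability $x_{ia}/\Phi_a$.

Done directly, this takes one pass for the feature, one for the node, and a third for its degree. The first two steps cannot simply be merged, because a node may owe almost all of its degree to later items. We therefore split each degree by time. Define the \emph{backward} and \emph{forward} degrees
\[
b_i=\sum_{j\le i}f(\sigma_i,\sigma_j),\qquad c_i=\sum_{j\ge i}f(\sigma_i,\sigma_j).
\]
Then $b_i,c_i\ge1$ and $d_i=b_i+c_i-1$. The first pass samples nodes according to $b_i$, using a sketch of the prefix. The second pass samples according to $c_i$, using a sketch of the suffix, which it obtains by subtracting items as they go by. A node sampled in the first pass learns both $b_i$ and $c_i$. A node sampled in the second pass learns only $c_i$, and this will be enough.

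Fix an integer $s\in[9,n]$ and a number $m\in[M_1,4M_1]$, and let $\tau=\sqrt{m/s}\ge1$. A \emph{pair} is a tuple $(i,a)$ with $x_{ia}>0$. In each of the two \emph{directions}, set
\[
y_{ia}=\sum_{j\le i}x_{ja}\quad\text{(backward)},\qquad y_{ia}=\sum_{j\ge i}x_{ja}\quad\text{(forward)}.
\]
Thus $\sum_a x_{ia}y_{ia}$ equals $b_i$ or $c_i$, respectively.

Each feature gets a uniform $u_a\in(0,1)$, and these values are pairwise independent. For example, number the features and let $u_a$ be the fractional part of $\alpha+\beta a$, for independent uniform $\alpha,\beta\in(0,1)$. Each pair gets an independent uniform $v_{ia}\in(0,1)$ in each direction. A pair is \emph{selected} if
\[
u_a\le P_{ia}:=\min\Big\{1,\frac{y_{ia}^2}{\tau^2}\Big\}
\qquad\text{and}\qquad
v_{ia}\le Q_{ia}:=\min\Big\{1,\;x_{ia}\max\Big\{\frac1{y_{ia}},\frac{y_{ia}}{\tau^2}\Big\}\Big\}.
\]
Considering $y_{ia}\le\tau$ and $y_{ia}>\tau$ separately, and using $x_{ia}\le y_{ia}$, we get
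\begin{equation}
\label{eq:prob}
\Pr[(i,a)\text{ is selected}]=P_{ia}Q_{ia}=\min\{1,\;x_{ia}y_{ia}/\tau^2\}.
\end{equation}
For weights $\psi\in\R^n_{\ge0}$, let $Z^-(\psi)$ and $Z^+(\psi)$ denote the sum
\[
\sum_{(i,a)\text{ selected}}\psi_i\max\{x_{ia}y_{ia},\tau^2\}
\]
in the backward and the forward direction, respectively.

Algorithm~\ref{alg:edges} finds the selected pairs. It does not know $y_{ia}$ when $\sigma_i$ arrives, so it stores a slightly larger set and filters it at the end. It also ignores very small updates, which makes its space independent of $|A|$.

\begin{algorithm}[t]
\caption{Backward and forward samples}
\label{alg:edges}
\DontPrintSemicolon
\SetAlgoNoEnd
\SetKwProg{Proc}{Procedure}{}{}
\KwIn{the stream $\sigma$ and parameters $s$, $m$}
\KwOut{the selected pairs in both directions}
$\tau\gets\sqrt{m/s}$, $\eta\gets\tau/n^3$, $R^-\gets\emptyset$, $R^+\gets\emptyset$\;
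write $\xi_{ia}=x_{ia}/\sqrt{u_a}$ if this value is at least $\eta$, and $\xi_{ia}=0$ otherwise\;
$\mathcal S\gets$ a sketch of the zero vector (Lemma~\ref{lem:sketch}), with $w=\Theta(s\log n)$ and $r=\Theta(\log n)$\;
\Proc{\textsc{Test}$(i,R)$}{
  \ForEach{$a$ with $\xi_{ia}>0$}{
    $\widetilde z\gets$ the estimate of coordinate $a$ from $\mathcal S$; \ $\widetilde y\gets\widetilde z\sqrt{u_a}$; \ draw $v_{ia}$\;
    \lIf{$\widetilde z\ge 3\tau/4$ and $v_{ia}\le 2x_{ia}\max\{1/\widetilde y,\ \widetilde y/\tau^2\}$}{add $(i,\sigma_i,a,v_{ia})$ to $R$}
    \lIf{$|R|>1600s$}{abort}
  }
}
\tcp{Pass 1}
\lForEach{incoming $\sigma_i$}{add the vector $\xi_i$ to $\mathcal S$, then run \textsc{Test}$(i,R^-)$}
\tcp{Pass 2}
\ForEach{incoming $\sigma_i$}{
  run \textsc{Test}$(i,R^+)$, then subtract $\xi_i$ from $\mathcal S$\;
  for each stored pair $(j,a)$, add the contribution of $\sigma_i$ to exact counters for $y_{ja}$ and $c_j$, and also for $b_j$ if the pair is in $R^-$\;
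}
\Return the pairs of $R^-$ and $R^+$ that are selected, together with their counters\;
\end{algorithm}

\head{The Analysis.}
Pairs that share a feature are strongly correlated. The first lemma shows that the variance nevertheless obeys the usual bound for independent sampling, up to a factor $3$.

\begin{lemma}
\label{lem:variance}
Fix $\psi\in[0,B]^n$, and let $W^-=\sum_i\psi_ib_i$ and $W^+=\sum_i\psi_ic_i$. Then $\E[Z^\pm(\psi)]=W^\pm$ and $\Var[Z^\pm(\psi)]\le 3B\tau^2W^\pm$.
\end{lemma}

\begin{proof}
Reversing the stream exchanges the directions, so we consider $Z=Z^-(\psi)$ and $W=W^-$. Let $w_{ia}=\psi_ix_{ia}y_{ia}$, so that $W=\sum_{i,a}w_{ia}$. By~\eqref{eq:prob}, a selected pair contributes $w_{ia}/(P_{ia}Q_{ia})$ to $Z$. Hence $\E[Z]=W$.

Given $u$, the pairs are selected independently. If $Q_{ia}<1$, then $x_{ia}y_{ia}<\tau^2$ by~\eqref{eq:prob}, and so $w_{ia}/(P_{ia}Q_{ia})\le B\tau^2$. Therefore
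\[
\E\big[\Var[Z\mid u]\big]=\sum_{i,a}\frac{w_{ia}^2(1-Q_{ia})}{P_{ia}Q_{ia}}\le B\tau^2W.
\]

Next, $\E[Z\mid u]=\sum_aX_a$, where $X_a=\sum_iw_{ia}I_{ia}$ and $I_{ia}=\one\{u_a\le P_{ia}\}/P_{ia}$. For $i\le j$ we have $y_{ia}\le y_{ja}$. This gives
\[
\mathbf{Cov}[I_{ia},I_{ja}]=\frac1{P_{ja}}-1\le\frac{\tau^2}{y_{ja}^2}
\qquad\text{and}\qquad
\sum_{i\le j}w_{ia}\le By_{ja}\sum_{i\le j}x_{ia}=By_{ja}^2 .
\]
It follows that
\[
\Var[X_a]\le2\sum_jw_{ja}\cdot\frac{\tau^2}{y_{ja}^2}\sum_{i\le j}w_{ia}\le2B\tau^2\sum_jw_{ja}.
\]
The $X_a$ are pairwise independent, so $\Var[\E[Z\mid u]]\le2B\tau^2W$. The law of total variance completes the proof.
\end{proof}

\begin{lemma}
\label{lem:find}
Algorithm~\ref{alg:edges} uses $O(s\log^2n)$ words. If $m\in[M_1,4M_1]$, then with probability at least $0.9$ it returns exactly the selected pairs in both directions.
\end{lemma}

\begin{proof}
The space bound holds for every $m$, because the lists are capped. Call a pair \emph{visible} if $\xi_{ia}>0$, and let $z=\sum_i\xi_i$. We list five events.

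\emph{(1) There are at most $100n^7$ visible pairs.} A pair is visible with probability at most $x_{ia}^2/\eta^2$. These bounds sum to $n/\eta^2\le n^7$, so (1) fails with probability at most $0.01$.

\emph{(2) $\|z\|_2^2\le100\,m\ln(100n^7)$.} Let $Y_a=\Phi_a/\sqrt{u_a}$. Then $z_a\le Y_a$, and $z_a=0$ unless $Y_a\ge\eta$. We have $\sum_a\Pr[Y_a>10\sqrt m]\le M_1/(100m)\le0.01$. Integrating $\Phi_a^2/u$ over $u$ gives
\[
\E\big[Y_a^2\,\one\{\eta\le Y_a\le10\sqrt m\}\big]\le\Phi_a^2\ln(100m/\eta^2)\le\Phi_a^2\ln(100n^7),
\]
since $m/\eta^2=sn^6$. By Markov's inequality, (2) fails with probability at most $0.02$.

\emph{(3) Every selected pair is visible.} A selected invisible pair satisfies $x_{ia}<\eta\sqrt{u_a}\le\eta y_{ia}/\tau$. By~\eqref{eq:prob}, a pair with $x_{ia}<\eta y_{ia}/\tau$ is selected with probability at most $\eta\Phi_a^2/\tau^3$. Summing over $i$ and $a$ gives at most $n\eta M_1/\tau^3\le ns/n^3\le1/n$ in each direction.

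\emph{(4) Every estimate in \textsc{Test} satisfies $|\widetilde z-y_{ia}/\sqrt{u_a}|\le\tau/4$.} When $(i,a)$ is tested, the sketched vector is $\sum_{j\le i}\xi_j$ in Pass~1 and $\sum_{j\ge i}\xi_j$ in Pass~2. Its coordinate $a$ is within $n\eta\le\tau/8$ of $y_{ia}/\sqrt{u_a}$, and its norm is at most $\|z\|_2$. Fix $u$ such that (1) and (2) hold. This fixes all queries, independently of the randomness of $\mathcal S$. By Lemma~\ref{lem:sketch} and a union bound, all answers have error at most $\tau/8$ with probability at least $1-1/n$.

\emph{(5) In each direction, at most $1600s$ pairs satisfy}
\begin{equation}
\label{eq:loose}
u_a\le4y_{ia}^2/\tau^2\qquad\text{and}\qquad v_{ia}\le4x_{ia}\max\{1/y_{ia},\ y_{ia}/\tau^2\}.
\end{equation}
A pair satisfies~\eqref{eq:loose} with probability at most $16x_{ia}y_{ia}/\tau^2$. These bounds sum to at most $16M_1/\tau^2\le16s$, so (5) fails with probability at most $0.02$.

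All five events hold with probability at least $0.95-3/n\ge0.9$. Suppose that they do. If $\widetilde z\ge3\tau/4$, then (4) gives $y_{ia}/\sqrt{u_a}\ge\tau/2$ and $\widetilde y\in[y_{ia}/2,\,3y_{ia}/2]$. Hence every stored pair satisfies~\eqref{eq:loose}, and by (5) the algorithm does not abort.

Conversely, a selected pair is tested, by (3). It has $y_{ia}/\sqrt{u_a}\ge\tau$, so $\widetilde z\ge3\tau/4$. The bounds on $\widetilde y$ then show that it passes the test on $v_{ia}$, so it is stored.

Finally, the counters are exact. A pair in $R^-$ is in memory throughout Pass~2. A pair $(i,a)\in R^+$ is in memory from position $i$ on, and its counters involve only these positions. Thus the last line of the algorithm can decide which stored pairs are selected.
\end{proof}

\head{The Common Setup.}
Given $s$, our estimators all start in the same way. In Pass~1 they sketch $\Phi$ by Lemma~\ref{lem:sketch}, with $w=s$ and $r=\Theta(\log n)$. With probability $1-n^{-C}$, for any desired constant $C$, this sketch gives $M_1$ within a factor $1\pm1/3$. It therefore identifies a power of two $m\in[M_1,4M_1]$. With the same probability, it gives from each item $\sigma_i$ an estimate $\td_i$ with
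\begin{equation}
\label{eq:degree}
|\td_i-d_i|\le\|\Phi\|_2/\sqrt s\le\tau\qquad\text{for all }i\in[n].
\end{equation}

Since $m$ is known only after Pass~1, we run that pass of Algorithm~\ref{alg:edges} for every power of two in $[n,4n^2]$, and continue with the right copy. The total space is $O(s\log^3n)$. In the proofs below we fix a sketch of $\Phi$ for which the guarantees above hold. It is independent of the randomness in Algorithm~\ref{alg:edges}, so weights $\psi$ that depend on $m$ and the $\td_i$ count as fixed in Lemma~\ref{lem:variance}.

\subsection{Convex Statistics in Two Passes}

\noindent{\bf The Ideas and Algorithm Descriptions.\ }
When $d_i$ is much larger than $\tau$, the value $g(\td_i)$ is already accurate. For the other nodes we write
\[
g(d_i)=\big(g(d_i)-g(c_i)\big)+g(c_i).
\]
The first term is at most $b_i$ times the slope of $g$, so it suits the backward sample. The second term depends only on $c_i$, which is exactly what the forward sample learns. Algorithm~\ref{alg:main} gives the details.

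\begin{algorithm}[t]
\caption{Estimating $G=\sum_ig(d_i)$}
\label{alg:main}
\DontPrintSemicolon
\SetAlgoNoEnd
\KwIn{the stream $\sigma$, an admissible $g$, and $\eps\in(0,1)$}
\KwOut{an estimate of $G$}
$\gamma\gets\eps/(40C_g^2)$, \ $s\gets\lceil4S_g(n)/\gamma^2\rceil$\;
run the common setup; let $H=\{i:\td_i\ge2\tau/\gamma\}$ and $L=[n]\setminus H$\;
during Pass 2, accumulate $W_H=\sum_{i\in H}g(\td_i)$\;
define $\psi_i^-=\one\{i\in L\}\,\big(g(d_i)-g(c_i)\big)/b_i$ and $\psi_i^+=\one\{i\in L\}\,g(c_i)/c_i$\;
\Return $W_H+Z^-(\psi^-)+Z^+(\psi^+)$\;
\end{algorithm}

\head{The Analysis.}

\begin{theorem}
\label{thm:main}
For every completely positive similarity, every admissible $g$ and every $\eps\in(0,1)$, a $(1+\eps,0.01)$-approximation of $G$ can be computed in two passes with $O(\eps^{-2}S_g(n)\log^3n)$ words. For $M_p$ with $p\ge1$, the space is $O(\eps^{-2}n^{1-2/(p+1)}\log^3n)$.
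\end{theorem}

\begin{proof}
Membership in $L$ can be tested for any stored node. Hence Algorithm~\ref{alg:edges} supplies all that is needed to evaluate $\psi_i^-$ on backward pairs and $\psi_i^+$ on forward pairs.

Let $d>0$ and $0\le c\le2d$. By convexity, the chord of $g$ between $c$ and $d$ is no steeper than the chord between $d$ and $2d$. Thus
\begin{equation}
\label{eq:slope}
|g(c)-g(d)|\le C_g\,|c-d|\,g(d)/d .
\end{equation}
Let $\mu=M_1/n$ and $t=t_\mu$. Jensen's inequality and the choice of $s$ give
\begin{equation}
\label{eq:jensen}
t\,g(t)=n\,g(\mu)\le G\qquad\text{and}\qquad\tau^2\le 4n\mu/s\le\gamma^2t^2 .
\end{equation}

If $i\in H$, then~\eqref{eq:degree} gives $d_i\ge\tau/\gamma$, so $|\td_i-d_i|\le\gamma d_i$. By~\eqref{eq:slope}, $W_H$ is within $C_g\gamma G$ of $\sum_{i\in H}g(d_i)$.

If $i\in L$, then $d_i\le3\tau/\gamma\le4t$. We use $0\le d_i-c_i\le b_i$, inequality~\eqref{eq:slope}, and the monotonicity of $g(x)/x$ to get
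\begin{equation}
\label{eq:psi}
0\le\psi_i^\pm\le C_g\,g(d_i)/d_i\le C_g^3\,g(t)/t .
\end{equation}
By Lemma~\ref{lem:variance}, the means of $Z^-(\psi^-)$ and $Z^+(\psi^+)$ add up to $\sum_{i\in L}g(d_i)$. By~\eqref{eq:jensen}, each has variance at most
\[
3C_g^3\,\frac{g(t)}{t}\,\tau^2G\le3C_g^3\gamma^2\,t\,g(t)\,G\le3C_g^3\gamma^2G^2 .
\]
By Chebyshev's inequality, with probability at least $0.98$ the total error is at most $(C_g+20\sqrt3\,C_g^{3/2})\gamma G\le\eps G$.

Together with Lemma~\ref{lem:find}, the algorithm succeeds with probability greater than $2/3$. The median of $O(1)$ parallel copies succeeds with probability $0.99$.
\end{proof}

\subsection{Optimal Accuracy with a Third Pass}
\label{sec:three}

\noindent{\bf The Ideas and Algorithm Descriptions.\ }
Algorithm~\ref{alg:main} needs $\td_i$ to have relative error $\eps$ on $H$. With a third pass a constant factor is enough, because we can sample from $H$ and then compute exact degrees. This allows a larger $\tau$.

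Let $p\ge1$ and $q=p+1$. Run the common setup with $s=\lceil4\gamma^{-4/q}n^{1-2/q}\rceil$, where $\gamma$ is a small constant times $\eps$. Let $H=\{i:\td_i\ge2\tau\}$ and $L=[n]\setminus H$. Estimate the contribution of $L$ as in Algorithm~\ref{alg:main}, with $g(x)=x^p$.

In Pass~2, compute $\Lambda=\sum_{i\in H}\td_i^{\,p}$. Also draw $\lceil\gamma^{-2}\rceil$ independent nodes of $H$, each with probability $\td_i^{\,p}/\Lambda$, by weighted reservoir sampling. In Pass~3, compute their degrees. Estimate the contribution of $H$ by the average of $\Lambda\,(d_i/\td_i)^p$ over these nodes, or by $0$ if $H$ is empty.

\head{The Analysis.}

\begin{theorem}
\label{thm:three}
For every completely positive similarity, $p\ge1$ and $\eps\in(0,1)$, a $(1+\eps,0.01)$-approximation of $M_p$ can be computed in three passes with $O(\eps^{-4/(p+1)}n^{1-2/(p+1)}\log^3n)$ words.
\end{theorem}

\begin{proof}
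Let $\mu=M_1/n\ge1$. Since $q/2\le p$, the choice of $s$ and Jensen's inequality give
\begin{equation}
\label{eq:tauq}
\tau^{q}\le(4n\mu/s)^{q/2}\le\gamma^2n\mu^{q/2}\le\gamma^2M_p .
\end{equation}
Nodes in $L$ have $d_i\le3\tau$. As in~\eqref{eq:psi}, $\psi_i^\pm\le C_g\,d_i^{p-1}=O(\tau^{p-1})$. By Lemma~\ref{lem:variance}, the estimate for $L$ is unbiased and has variance $O(\tau^qM_p)=O(\gamma^2M_p^2)$.

Nodes in $H$ have $d_i\in[\td_i/2,\,3\td_i/2]$. So $\Lambda\le2^pM_p$, and each value $\Lambda(d_i/\td_i)^p$ lies in $[0,3^pM_p]$. The mean of this value is $\sum_{i\in H}d_i^p$, and the average has variance $O(\gamma^2M_p^2)$.

Chebyshev's inequality, Lemma~\ref{lem:find} and a median give the guarantee. The reservoirs fit in the stated space, since $\eps^2n\ge1$ implies $\gamma^{-2}=O(s)$.
\end{proof}

\subsection{$M_p$-Estimation for $0<p<1$}

\noindent{\bf The Ideas and Algorithm Descriptions.\ }
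For $p<1$ the ratio $d^p/d$ decreases, so edge samples work well on nodes of \emph{high} degree. We cover the remaining nodes by a uniform sample.

Let $\rho=p(1-p)/(1+p)$. Run the common setup with $s=\lceil\gamma^{-2}n^\rho\rceil$, where $\gamma$ is a small constant times $\eps$. Let $\theta=m/n$, and define
\[
\psi_i^-=\one\{d_i>\theta\}\,\frac{d_i^p-c_i^p}{b_i},\qquad
\psi_i^+=\one\{c_i>\theta\}\,c_i^{p-1},\qquad
r_i=d_i^p-\psi_i^-b_i-\psi_i^+c_i .
\]
Draw $s$ independent uniform nodes in Pass~1, and compute their $b_i$ and $c_i$ in Pass~2. Return $Z^-(\psi^-)+Z^+(\psi^+)$ plus the average of $n\,r_i$ over the uniform sample.

\head{The Analysis.}

\begin{theorem}
\label{thm:concave}
For every completely positive similarity, $0<p<1$ and $\eps\in(0,1)$, a $(1+\eps,0.01)$-approximation of $M_p$ can be computed in two passes with $O(\eps^{-2}n^{\rho}\log^3n)$ words.
\end{theorem}

\begin{proof}
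The estimate is unbiased by Lemma~\ref{lem:variance}. Since $c_i^p\ge c_id_i^{p-1}$, we have $d_i^p-c_i^p\le b_id_i^{p-1}$. Hence $0\le\psi_i^\pm\le\theta^{p-1}$.

If $d_i\le\theta$, then $r_i=d_i^p$. Otherwise $r_i=\one\{c_i\le\theta\}c_i^p$. In both cases $0\le r_i\le\min\{\theta^p,d_i^p\}$. As $\tau^2=n\theta/s$, each of the three terms of the estimate has variance at most $3n\theta^pM_p/s$.

It remains to bound $n\theta^p$. By Cauchy--Schwarz, $d_i\le\sqrt{M_1}$. So $M_1\le M_1^{(1-p)/2}M_p$, that is, $M_1\le M_p^{2/(1+p)}$. Using $\theta\le4M_1/n$ and $M_p\ge n$, we obtain
\[
\frac{n\theta^p}{M_p}\le\frac{4n^{1-p}M_1^p}{M_p}\le4n^{1-p}M_p^{-(1-p)/(1+p)}\le4n^\rho .
\]
Each variance is therefore at most $12\gamma^2M_p^2$. We conclude by Chebyshev's inequality, Lemma~\ref{lem:find} and a median.
\end{proof}

\subsection{$L_{M_p}$-Sampling}

\noindent{\bf The Ideas and Algorithm Descriptions.\ }
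A sampler must be accurate for every single node. We therefore use independent edge samples and rejection, at the cost of a third pass. The edge samples come from the following result.

\begin{lemma}[\cite{JW18}]
\label{lem:L2}
Let $z\in\mathbb Z^N$ be a nonzero vector given by $N^{O(1)}$ updates of magnitude $N^{O(1)}$, and let $C$ be a constant. A one-pass algorithm using $\log^{O(1)}N$ bits fails with probability at most $N^{-C}$, and otherwise returns each index $a$ with probability $z_a^2/\|z\|_2^2\pm N^{-C}$.
\end{lemma}

Let $p\ge1$, $q=p+1$, $s=\lceil9n^{1-2/q}\rceil$ and $k=\Theta(s\log n)$. The sampler proceeds as follows.
\begin{itemize}
\item \emph{Pass 1.} Sketch $\Phi$ as in the common setup, and define $H$, $L$ and $\Lambda$ as in Section~\ref{sec:three}. Use Lemma~\ref{lem:sketch} to obtain $\widetilde M=(1\pm\eps/4)M_1$. Use Lemma~\ref{lem:L2} to draw $k$ independent features, each with probability $\Phi_a^2/M_1$.
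\item \emph{Pass 2.} For each drawn feature $a$, draw a node with probability $x_{ia}/\Phi_a$. Call these nodes the \emph{edge proposals}. Also compute $\Lambda$ and, if $H\neq\emptyset$, draw $k$ independent \emph{heavy proposals} from $H$ with probabilities $\td_i^{\,p}/\Lambda$.
\item \emph{Pass 3.} Compute the degrees of all proposals.
\end{itemize}
Let $T=(3\tau)^{p-1}\widetilde M+2^p\Lambda$, and run $k$ trials. With probability $2^p\Lambda/T$, a trial takes the next heavy proposal $i$ and accepts it with probability $(d_i/(2\td_i))^p$. Otherwise it takes the next edge proposal $i$ and accepts it with probability $\one\{i\in L\}(d_i/(3\tau))^{p-1}$. The first accepted node is returned. If there is none, the sampler fails.

\head{The Analysis.}

\begin{theorem}
\label{thm:sampler}
For every completely positive similarity, $p\ge1$ and $\eps\in(0,1)$, there is a three-pass $(1+\eps,o(1))$-$L_{M_p}$-sampler that uses $(n^{1-2/(p+1)}+\eps^{-2})\log^{O(1)}(n|U|)$ words.
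\end{theorem}

\begin{proof}
First suppose that the sketches are correct and that the features are drawn exactly. An edge proposal equals $i$ with probability
\[
\sum_a\frac{\Phi_a^2}{M_1}\cdot\frac{x_{ia}}{\Phi_a}=\frac{d_i}{M_1}.
\]
Both acceptance probabilities are at most $1$, by~\eqref{eq:degree}. A trial accepts $i\in H$ with probability $d_i^p/T$, and it accepts $i\in L$ with probability $(\widetilde M/M_1)\,d_i^p/T$. So an accepted node equals $i$ with probability $(1\pm2\eps/3)\,d_i^p/M_p$.

Inequality~\eqref{eq:tauq} holds with $\gamma=1$, and $M_1\le s\tau^2$. Hence $T=O(s\tau^q+M_p)=O(sM_p)$. Each trial accepts with probability $\Omega(1/s)$, so all trials reject with probability at most $n^{-p-3}$.

To apply Lemma~\ref{lem:L2}, pad the dimension to $N=(n|U|)^{O(1)}$, round the $x_{ia}$ to multiples of $N^{-O(1)}$, and rescale. For suitable constants, rounding and all sketch and sampler errors change each output probability by $O(n^{-p-3})$. This is absorbed in the relative error, because $d_i^p/M_p\ge n^{-p-1}$ and $\eps\ge n^{-1/2}$.
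\end{proof}

\subsection{Features of the Standard Similarities}
\label{sec:features}

The facts in this section are known. On a finite universe, completely positive matrices form a closed convex cone~\cite{BS03}. So mixtures and limits of completely positive similarities are completely positive.

\head{Cosine and Hashing.}
For the cosine similarity of nonnegative vectors, take $\phi(x)=x/\|x\|_2$. If $f(x,y)=\Pr_h[h(x)=h(y)]$, take $\phi(x)_{(h,\ell)}=\sqrt{\Pr[h]}\cdot\one\{h(x)=\ell\}$. Here $h$ may be viewed as one of the finitely many partitions of $U$. This covers equality, Jaccard and angular similarity~\cite{Cha02}, and the Laplacian kernel $e^{-\|x-y\|_1}$~\cite{RR07}.

\head{Gaussian and Radial Kernels.}
For $x,y\in\R^d$ we have $2\|x-a\|_2^2+2\|y-a\|_2^2=\|x-y\|_2^2+4\|a-\frac{x+y}2\|_2^2$. Therefore
\[
e^{-\|x-y\|_2^2}=(4/\pi)^{d/2}\int_{\R^d}e^{-2\|x-a\|_2^2}\,e^{-2\|y-a\|_2^2}\,da ,
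\]
and the Gaussian kernel is completely positive. By Schoenberg's theorem~\cite{Sch38}, a continuous radial kernel that is positive definite in every dimension is a mixture of Gaussians. This includes the Mat\'ern and rational quadratic kernels.

The Gaussian features can be made explicit. Restrict $a$ to a grid of spacing $(nd)^{-O(1)}$, in a box that extends $O(\sqrt{\log(nd)})$ beyond the range of the coordinates, and normalize the feature vectors. The resulting Riemann sum factors over the coordinates, and it changes each similarity by a factor $1\pm n^{-2}$. This error is negligible for all our algorithms. A feature is then a grid point, which is stored like an item.

\section{Lower Bounds}
\label{sec:lb}

We use the following communication problems. We assume that a streaming algorithm keeps count of the items it has read, which takes $O(\log n)$ bits.

\begin{definition}[{\sc Index}]
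Alice has $X\in\{0,1\}^k$ and Bob has $j\in[k]$. After one message from Alice, Bob must output $X_j$.
\end{definition}

\begin{lemma}[\cite{KN97}]
\label{lem:index}
{\sc Index} requires $\Omega(k)$ bits of communication for any constant error below $1/2$.
\end{lemma}

\begin{definition}[$r$-{\sc Disj}]
Each of $r$ players has a subset of $[k]$. In a {\sc no} instance the sets are pairwise disjoint. In a {\sc yes} instance one element lies in all the sets, and they are otherwise pairwise disjoint. The players must tell the two cases apart by writing on a shared blackboard.
\end{definition}

\begin{lemma}[\cite{BJKS04,Gro09,Jay09}]
\label{lem:disj}
For $2\le r\le k$, $r$-{\sc Disj} requires $\Omega(k/r)$ bits of communication for any constant error below $1/2$.
\end{lemma}

The players simulate a streaming algorithm by handing on its memory. So an $O(1)$-pass algorithm that decides $r$-{\sc Disj} needs $\Omega(k/r^2)$ bits.

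Two of our reductions use the following gadget. A \emph{fan} of size $h$ at a \emph{center} $o$ consists of $h$ items. Each has similarity $h^{-1/2}$ to $o$ and similarity $1/h$ to the other members. The members thus have degree below $2$ within the fan, yet together they add $\sqrt h$ to the degree of $o$. A similar gadget appears in the one-pass bound for $M_2$ in~\cite{Zha26c}.

Under cosine similarity, centers are distinct basis vectors. The members are $h^{-1/2}o+(1-1/h)^{1/2}e$, with a fresh basis vector $e$ for each. Under the Gaussian kernel in $\R^{h+1}$, centers are distinct integer multiples of $10\sqrt{\ln n}\,e_0$, and the members are $o+\sqrt{(\ln h)/2}\,e_\ell$ for $\ell\in[h]$. In both cases an item has an $O(\log n)$-bit description.

We calculate with cosine similarity, where items at different centers are orthogonal. Under the Gaussian kernel every degree is larger by less than $1/n$, which does not affect the arguments. An \emph{isolated node} is a single copy of an otherwise unused center.

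\subsection{One-Pass Streaming Algorithms}

The exponent in the next theorem exceeds $1-2/(p+1)$ for every $p>1$. The second pass in Theorem~\ref{thm:main} is therefore necessary.

\begin{theorem}
\label{thm:lb-one}
Let $p>1$. Under the cosine similarity of nonnegative vectors, or under the Gaussian kernel in high dimension, a one-pass constant-factor approximation of $M_p$ needs $\Omega(n^{\min\{1,\,p(p-1)/2\}})$ bits.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a large constant. Set $h=\lfloor n/2\rfloor$, $w=\lceil\Gamma\max\{1,h^{1-p/2}\}\rceil$ and $k=\lfloor h/w^{1+p}\rfloor$. Then $k=\Theta(n^{\min\{1,\,p(p-1)/2\}})$.

We reduce from {\sc Index}, using distinct centers $o_i$ and $o_i'$ for $i\in[k]$. Alice inserts $w$ copies of $o_i$ if $X_i=1$, and $w$ copies of $o_i'$ otherwise. Bob inserts a fan of size $h$ at $o_j$, and adds isolated nodes until the length is $n$.

If $X_j=0$, then $M_p\le kw^{1+p}+2^ph+n\le(2+2^p)n$. If $X_j=1$, each copy of $o_j$ has degree at least $\sqrt h$, so $M_p\ge wh^{p/2}\ge\Gamma h$. For large $\Gamma$ the approximation reveals $X_j$, and Lemma~\ref{lem:index} applies.
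\end{proof}

\subsection{Multi-Pass Streaming Algorithms}

Call $f$ \emph{rich} if $U$ contains $2n$ items whose pairwise similarities are at most $n^{-2}$. Equality and Jaccard similarity are rich on large enough universes. So are the Gaussian and Laplacian kernels in any dimension, once the coordinates have polynomial range. The next proof adapts the classical reduction for $F_q$~\cite{AMS99,BJKS04}.

\begin{theorem}
\label{thm:lb-convex}
For every rich similarity and every admissible $g$, an $O(1)$-pass constant-factor approximation of $G$ needs $\Omega(S_g(n))$ bits. For $p>1$ and $\eps<0.9$, an $O(1)$-pass $(1+\eps,0.49)$-$L_{M_p}$-sampler needs $\Omega(n^{1-2/(p+1)})$ bits.
\end{theorem}

\begin{proof}
Let $\mu$ attain the maximum in $S_g(n)$, and let $t=t_\mu$. For a large constant $\Gamma$, set
\[
w=\lceil\mu\rceil,\qquad k=\lfloor n/(2w)\rfloor,\qquad r=\lceil\Gamma t/w\rceil .
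\]
Since $t\ge\mu\ge w/2$, we have $r\ge2$ and $r=\Theta(t/\mu)$. We may assume that $S_g(n)$ exceeds any fixed constant. As $n/\mu\ge S_g(n)$, it follows that $k=\Theta(n/\mu)$ and $k/r^2=\Theta(S_g(n))$. In particular, $r\le k$.

We reduce from $r$-{\sc Disj}, identifying $[k]$ with $k$ of the $2n$ dissimilar items. Each player inserts $w$ copies of every element of its set. This makes at most $w(k+r)\le n$ items. The last player pads the stream to length $n$ with distinct unused dissimilar items.

In a {\sc no} instance every degree is at most $w+1/n\le4\mu$, so $G\le C_g^2\,n\,g(\mu)$. In a {\sc yes} instance the common element gives $rw\ge\Gamma t$ nodes of degree at least $t$, so $G\ge\Gamma\,t\,g(t)=\Gamma\,n\,g(\mu)$. For large $\Gamma$ the approximation separates the cases, and the bound follows from Lemma~\ref{lem:disj}.

For the sampler, use the same instance with $g(x)=x^p$. For large $\Gamma$, the common element of a {\sc yes} instance carries at least half of $M_p$. So with probability at least $2/3$, one of $O(1)$ independent samplers returns a copy of it. The players check with $O(\log n)$ bits whether a returned element belongs to two sets, which never happens in a {\sc no} instance. Lemma~\ref{lem:disj} again gives the bound.
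\end{proof}

The last two theorems concern statistics that are easy under equality.

\begin{theorem}
\label{thm:lb-concave}
Let $0<p<1$ and $\rho=p(1-p)/(1+p)$. Under the cosine similarity of nonnegative vectors, or under the Gaussian kernel in high dimension, an $O(1)$-pass constant-factor approximation of $M_p$ needs $\Omega(n^{\rho/(2+\rho)})$ bits.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a large constant. For an integer $h$, set $w=\lfloor h^{1/(1+p)}\rfloor$ and $k=\lfloor h^{\rho/2}/\Gamma\rfloor$. Choose $h$ so that $n/4\le kh\le n/2$. Then $k=\Theta(n^{\rho/(2+\rho)})$.

We reduce from $2$-{\sc Disj} on sets $X,Y\subseteq[k]$, using distinct centers $o_i,o_i',o_i''$. For each $i$, Alice inserts $w$ copies of $o_i$ if $i\in X$, and of $o_i'$ otherwise. Bob inserts a fan of size $h$ at $o_i$ if $i\in Y$, and at $o_i''$ otherwise. This makes $k(w+h)\le n$ items, and Bob pads with isolated nodes.

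If $X\cap Y=\emptyset$, then $M_p\le kw^{1+p}+2^pkh+n\le3n$. Otherwise, the members of some fan have degree at least $w/\sqrt h$. Since $p\big(\frac1{1+p}-\frac12\big)=\rho/2$, we get
\[
M_p\ge h\,(w/\sqrt h)^p\ge\tfrac12h^{1+\rho/2}\ge\tfrac12\Gamma kh\ge\Gamma n/8 .
\]
For large $\Gamma$ the approximation separates the cases, and Lemma~\ref{lem:disj} applies.
\end{proof}

\begin{theorem}
\label{thm:lb-DI}
Under the cosine similarity of nonnegative vectors with at most two nonzero coordinates, an $O(1)$-pass constant-factor approximation of $\DI$ needs $\Omega(\sqrt n)$ bits.
\end{theorem}

\begin{proof}
Let $\Gamma$ be a large constant integer, and set $k=\lfloor\sqrt n/(2\Gamma)\rfloor$ and $w=\Gamma k$. We reduce from $2$-{\sc Disj}, using basis vectors $e_0$ and $e_{i\ell}$ for $(i,\ell)\in[k]\times[\Gamma]$.

For each $(i,\ell)$, Alice inserts $w$ copies of $e_0$ if $i\in X$, and $w$ copies of $(e_0+e_{i\ell})/\sqrt2$ otherwise. Bob inserts one copy of $e_{i\ell}$ for each $i\in Y$ and $\ell\in[\Gamma]$. This makes at most $w^2+w\le n$ items, and Bob pads with copies of $e_0$.

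The nodes with a positive $e_0$-coordinate have pairwise similarities at least $1/2$, so together they contribute at most $2$ to $\DI$. If $X\cap Y=\emptyset$, the other nodes number at most $w$, and each has degree at least $w/\sqrt2$. Hence $\DI\le2+\sqrt2$. If $i\in X\cap Y$, the $\Gamma$ nodes $e_{i\ell}$ have degree $1$, and $\DI\ge\Gamma$. For large $\Gamma$, Lemma~\ref{lem:disj} gives the bound $\Omega(k)=\Omega(\sqrt n)$.
\end{proof}

\section{Concluding Remarks}

For convex degree statistics, two passes remove the polynomial price of similarity for all completely positive kernels. Three questions remain. First, we do not know the exact exponent for $0<p<1$, which lies between $\rho/(2+\rho)$ and $\rho$. Second, our Gaussian features are slow to list in high dimension, and it would be valuable to reach the same space in polynomial time. Third, does Theorem~\ref{thm:main} extend to every positive semidefinite similarity with values in $[0,1]$? The degree estimates~\eqref{eq:degree} carry over to that setting, but the edge samples rely on nonnegative features.

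\end{document}
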